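\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\bk}{{\overline k}}
\newcommand{\bl}{{\overline l}}
\newcommand{\bs}{{\overline s}}
\newcommand{\bb}{\mathbf b}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\im}{\mathrm{im}}

\begin{document}

\title[Bethe subalgebras at arbitrary parameters]
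{Bethe subalgebras of the big shuffle algebra at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the Feigin--Tsymbaliuk subspaces $\A(s_0,\ldots,s_{n-1})$ of the big shuffle algebra of type $A^{(1)}_{n-1}$, in every degree and for all values of $d,s_0,\ldots,s_{n-1}$. The only assumption is that $q$ is not a root of unity. At roots of unity, we show that the standard generators become dependent, and we find exactly when the Bethe subalgebra keeps its polynomial structure, provided that $d$ is not a root of unity.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{big} shuffle algebra $S$ of type $A^{(1)}_{n-1}$ depends on two parameters $q,d$. For their generic values, Negu\c{t}~\cite{N} identified it with a half of the quantum toroidal algebra. Extending the construction of~\cite{FHHSY}, Feigin and Tsymbaliuk~\cite{FT} attached to each $\bs=(s_0,\ldots,s_{n-1})$ a subspace $\A(\bs)\subset S$, defined by comparing limits at $0$ and at $\infty$. Their main theorem assumes that $s_0\cdots s_{n-1}=1$ and that the $s_i$ satisfy no other multiplicative relation modulo $q^\ZZ d^\ZZ$. It states that $\A(\bs)$ is then a polynomial algebra on explicit generators, supported in the degrees $k\delta=(k,\ldots,k)$. This algebra realizes a Bethe subalgebra of $U_q(\widehat{\gl}_n)$. Genericity is also assumed in the exposition~\cite{Ts} and in the extension to $\gl_{m|n}$ by Feigin, Jimbo and Mukhin~\cite{FJM}, who point out that it is not clear a priori whether $\A(\bs)$ is a subalgebra.

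Our goal is to describe $\A(\bs)$ with no condition on $\bs$ or $d$. Let $q$ not be a root of unity, and set $\zeta:=s_0\cdots s_{n-1}$. The part $\B(\bs)$ of $\A(\bs)$ in the degrees $k\delta$ is always a polynomial algebra. For $\zeta=1$, it has the generators of~\cite{FT}. For $\zeta$ of order $r>1$, we obtain further commutative subalgebras, with $n$ generators in each degree $rk\delta$. At special $\bs$, the space $\A(\bs)$ has components in other degrees and may fail to be a subalgebra. These components assemble into free modules of rank one over algebras $\B(\lambda)$. We compute all their dimensions from a system of linear equations on $n$ polynomials in one variable.

Roots of unity behave differently. Let $q^2$ have order $\ell\geq3$ and let $\zeta=1$. We prove that the generators of~\cite{FT} are algebraically dependent. Nevertheless, if $d$ is not a root of unity, then $\B(\bs)$ is a polynomial algebra of the usual size exactly when $(s_a\cdots s_b)^\ell\ne1$ for $1\leq a\leq b<n$. Altogether, this gives the exact range of validity of the theorem of~\cite{FT} for $q^4\ne1$. We do not compute the whole of $\A(\bs)$ at roots of unity.

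Our approach is to view elements of $\A(\bs)$ as twisted traces. These behave like singular vectors in Verma modules, with $\zeta=1$ playing the role of the critical level. The closest results on that side are the linkage theorem of Kac and Kazhdan~\cite{KK}, the description of the endomorphisms of classical critical level Verma modules~\cite[Theorem 9.5.3]{F}, and its quantum version for generic highest weights~\cite{DE}. We borrow the \emph{Gordon filtration} from~\cite{FHHSY,N,FT}, the method of factorization by slopes from~\cite{N}, and conjugation by complex powers of a Chevalley generator from~\cite{MFF,M}. Products with shifted parameters, as in Lemma~\ref{composition}, appear for elliptic algebras of finite type in~\cite{FJMOP}.

The plan of the paper is the following.

$\bullet$ In Section 1, we fix notation and list the results of~\cite{FT,N} that we need.

$\bullet$ In Section 2, we state the main theorems.

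$\bullet$ In Section 3, we realize $\A(\bs)$ by twisted traces and bound their number.

$\bullet$ In Section 4, we determine the algebras $\B(\bs)$.

$\bullet$ In Section 5, we reduce all other degrees to multiples of $\delta$ by reflections.

$\bullet$ In Section 6, we treat roots of unity.

\section{Basic definitions and constructions}

\subsection{Big shuffle algebra}
$\ $

Throughout, $n\geq3$ and $q,d\in\CC^*$ with $q^4\ne1$. We call $(q,d)$ \emph{admissible} if $q$ and $d$ are not both roots of unity. Set $\NN:=\{1,2,\ldots\}$ and $[n]:=\{0,\ldots,n-1\}$. Indices from $[n]$, called \emph{colors}, are read modulo $n$.

Let $\{\alpha_i\}$ be the standard basis of $Q:=\ZZ^{[n]}$. Put $Q_+:=\ZZ_{\geq0}^{[n]}$, $\delta:=\sum_i\alpha_i$ and $|\bk|:=\sum_ik_i$. We equip $Q$ with the symmetric form $(\alpha_i,\alpha_j)=a_{i,j}$ given by the Cartan matrix of type $A^{(1)}_{n-1}$. Its radical is $\ZZ\delta$, whose elements are called \emph{imaginary}. An \emph{interval} is a vector $[a;b]:=\alpha_a+\cdots+\alpha_b$ with $a\leq b$. A non-imaginary interval $\beta$ is called \emph{real}; it satisfies $(\beta,\beta)=2$. For $t\in(\CC^*)^{[n]}$, we write $t^\bk:=\prod_it_i^{k_i}$, and we let $tq^{\bk}$ be the tuple with entries $t_iq^{(\bk,\alpha_i)}$.

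For $\bk\in Q_+$, the space $S_\bk$ consists of the functions
$$F=\frac{f}{\prod_{i\in[n]}\prod_{j\leq k_i,\,j'\leq k_{i+1}}(x_{i,j}-x_{i+1,j'})}.$$
Here $f$ is a Laurent polynomial in $\{x_{i,j}\}_{i\in[n]}^{j\leq k_i}$, symmetric in each color and subject to the \emph{wheel conditions}
$$f=0\quad\text{whenever}\quad x_{i,j_1}/x_{i+\epsilon,l}=qd^{\epsilon},\quad x_{i+\epsilon,l}/x_{i,j_2}=qd^{-\epsilon},\quad \epsilon=\pm1.$$
The product $F\star G$ in $S=\bigoplus S_\bk$ is the sum, over all distributions of the variables between $F$ and $G$, of the terms $F(x')G(x'')\prod\omega_{i,i'}(x'_{i,j}/x''_{i',j'})$, where
$$\omega_{i,i}(z)=\frac{z-q^{-2}}{z-1},\quad \omega_{i,i+1}(z)=\frac{d^{-1}z-q}{z-1},\quad \omega_{i,i-1}(z)=\frac{z-qd^{-1}}{z-1},$$
and $\omega_{i,i'}=1$ otherwise.

For $0\leq\bl\leq\bk$, let $F^\bl_\xi$ be obtained from $F$ by multiplying all $x_{i,j}$ with $j\leq l_i$ by $\xi$. The \emph{slope zero subalgebra} $A\subset S$ is spanned by the $F$ of total degree zero such that $\lim_{\xi\to\infty}F^\bl_\xi$ exists for all $\bl$. For generic $q,d$, it is the positive half of $U_q(\widehat{\gl}_n)$, see~\cite{N} and~\cite[Proposition 2.9]{FT}. In particular, for such $q,d$,
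\begin{equation}\label{hilbert}
\sum_{\bk}\dim A_\bk\cdot z^\bk=\prod_{a\in[n]}\prod_{b\geq a}\left(1-z^{[a;b]}\right)^{-1}.
\end{equation}

\subsection{Subspaces $\A(\bs)$}
$\ $

\begin{defn}[\cite{FT}]
For $\bs\in(\CC^*)^{[n]}$, the space $\A(\bs)_\bk$ consists of the $F\in S_\bk$ of total degree zero such that, for every interval $\bl\leq\bk$, both limits below exist and
$$\lim_{\xi\to\infty}F^\bl_\xi=\bs^{\,\bl}\cdot\lim_{\xi\to0}F^\bl_\xi.$$
\end{defn}

We set $\A(\bs):=\bigoplus_\bk\A(\bs)_\bk$, $\B(\bs):=\bigoplus_k\A(\bs)_{k\delta}$ and $\zeta:=s_0\cdots s_{n-1}$. Let $\R=\bigoplus_m\R_m$ be the graded polynomial algebra with $n$ generators in each degree $m\geq1$. Define $G_{k,j}\in S_{k\delta}$ by $F_k^\mu=\sum_{j=0}^n(-\mu)^jG_{k,j}$, where
$$F_k^\mu:=\frac{\prod_i\prod_{j\ne j'}(x_{i,j}-q^{-2}x_{i,j'})\cdot\prod_{i\in[n]}\left(s_0\cdots s_i\prod_jx_{i,j}-\mu\prod_jx_{i+1,j}\right)}{\prod_i\prod_{j,j'}(x_{i,j}-x_{i+1,j'})}.$$

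\begin{prop}[{\cite[Lemma 2.2, Theorem 2.3]{FT}}]\label{FTfacts}
If $\zeta=1$, then the elements $G_{k,j}$ lie in $\B(\bs)$ and commute pairwise.
\end{prop}

Both claims are identities between rational functions of the parameters. Their validity for generic $q,d,\bs$ therefore implies their validity in general.

\begin{rem}
We have $G_{k,0}=\prod_i(s_0\cdots s_i)\cdot G_{k,n}$. By a Vandermonde computation, $F_k^{\mu_1},\ldots,F_k^{\mu_n}$ span the same space as $G_{k,0},\ldots,G_{k,n-1}$ exactly when the $\mu_l$ are distinct and $\mu_1\cdots\mu_n\ne\prod_i(s_0\cdots s_i)$. The last proviso should be added in~\cite[Theorem 2.3]{FT}. We avoid it by working with the $G_{k,j}$.
\end{rem}

\section{Main results}

\subsection{Description of $\A(\bs)$}
$\ $

\begin{thm}\label{main1}
Let $q$ not be a root of unity, and let $d,\bs$ be arbitrary.

\noindent
(a) If $\zeta=1$, then $\B(\bs)$ is the polynomial algebra freely generated by $\{G_{k,j}\}_{k\geq1}^{j\in[n]}$.

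\noindent
(b) If $\zeta$ has finite order $r$, then $\B(\bs)$ is a polynomial algebra with $n$ free generators in each of the degrees $r\delta,2r\delta,3r\delta,\ldots$

\noindent
(c) If $\zeta$ has infinite order, then $\B(\bs)=\CC$.
\end{thm}

To treat the other degrees, take $\bk\in Q$ and $\lambda\in(\CC^*)^{[n]}$ with $\lambda^\delta=\zeta$. Define sequences indexed by $a\in\ZZ$ through
$$m_a:=k_a-k_{a-1},\qquad u_a=\lambda_au_{a+1}\ne0,\qquad v_a:=q^{-2m_a}u_a.$$
We write $(x;q^2)_m$ for $\prod_{j=0}^{m-1}(1-q^{2j}x)$ if $m\geq0$, and for $\prod_{j=m}^{-1}(1-q^{2j}x)^{-1}$ if $m<0$.

\begin{defn}
Let $X_\bk(\lambda)$ be the set of sequences $(P_a)_{a\in\ZZ}$ of polynomials with $P_a(0)=1$ and $\deg P_a=k_a$, such that
$$P_a(z)=(v_az;q^2)_{m_a}\,P_{a-1}(z),\qquad P_{a+n}(\zeta z)=P_a(z).$$
\end{defn}

This set is empty or is an open subset of an affine space. A different choice of $u_0$ only rescales $z$.

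\begin{thm}\label{main2}
Let $q$ not be a root of unity, and let $d,\bs$ and $\bk\in Q_+$ be arbitrary. Set
\begin{equation}\label{lambda}
\lambda_a:=s_a\,(qd)^{m_a}(d/q)^{m_{a+1}}.
\end{equation}

\noindent
(a) If $X_\bk(\lambda)=\emptyset$, then $\A(\bs)_\bk=0$. Otherwise,
$$\dim\A(\bs)_\bk=\dim\R_m,\quad\text{where}\quad m=\dim X_\bk(\lambda).$$

\noindent
(b) The space $\bigoplus_{j\in\ZZ}\A(\bs)_{\bk+j\delta}$ is zero or a free right $\B(\lambda)$-module of rank one.
\end{thm}

\begin{ex}\label{example}
(a) Let $\bk=M\beta$, where $M\geq1$ and $\beta=[a;b]$ has length less than $n$. Then $P_{a-1}=P_{b+1}=1$, and $X_\bk(\lambda)\ne\emptyset$ if and only if $v_a=u_{b+1}$. This means $\lambda^\beta=q^{2M}$, that is, $s_a\cdots s_b=1$. In that case $\dim\A(\bs)_\bk=1$.

(b) Let $e_i\in S_{\alpha_i}$ be the constant function $1$. Then $e_1,e_2\in\A(1,\ldots,1)$. However, $e_1\star e_2$ lies in this space only if $qd=1$, and $e_2\star e_1$ only if $q=d$. So $\A(1,\ldots,1)$ is not a subalgebra.
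\end{ex}

\subsection{Roots of unity}
$\ $

\begin{thm}\label{main3}
Let $q^2$ have finite order $\ell\geq3$, and let $\zeta=1$.

\noindent
(a) For every $d$, the element $G_{\ell,0}$ is a polynomial in $G_{1,0},\ldots,G_{\ell-1,0}$.

\noindent
(b) Let $d$ not be a root of unity. Then $\B(\bs)$ is a subalgebra of $S$. It is isomorphic to $\R$ as a graded algebra if and only if $(s_a\cdots s_b)^\ell\ne1$ for all $1\leq a\leq b\leq n-1$.
\end{thm}

We can now say exactly when the conclusion of~\cite[Theorem 2.3]{FT} holds.

\begin{cor}
Let $q^4\ne1$, $d\in\CC^*$ and $\zeta=1$. Then $\A(\bs)$ is the polynomial algebra freely generated by $\{G_{k,j}\}_{k\geq1}^{j\in[n]}$ if and only if both of the following hold:

(i) $q$ is not a root of unity;

(ii) there is no $\bk\in Q\setminus\ZZ\delta$ for which $(v_1,\ldots,v_n)$ is a permutation of $(u_1,\ldots,u_n)$, with $\lambda$ given by~\eqref{lambda}.
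\end{cor}

\begin{proof}
Condition (i) is necessary by Theorem~\ref{main3}(a), so assume it. Some $X_{\bk+j\delta}(\lambda)$ is nonempty if and only if $\Pi(z):=\prod_{a=1}^n(v_az;q^2)_{m_a}$ equals $1$, because $P_0$ can be chosen to clear all denominators. As $\Pi(0)=1$, this is equivalent to $\Pi(q^2z)=\Pi(z)$, that is, to $\prod_a(1-u_az)=\prod_a(1-v_az)$. Now apply Theorems~\ref{main1}(a) and~\ref{main2}(a).
\end{proof}

\section{Trace realization of $\A(\bs)$}

In this section, $(q,d)$ is admissible. We set $\kappa:=(qd)^{-1}$ and $p:=\kappa^n$.

\subsection{Gordon filtration}\label{gordon section}
$\ $

Put $N(\bl):=\sum_il_il_{i+1}$. An element of $S_\bk$ lies in $A$ if and only if each monomial of its numerator has total degree $N(\bk)$ and has degree at least $N(\bl)$ in each set of variables with color multiplicities $\bl$. Such numerators lie in a finite-dimensional space independent of the parameters. The wheel conditions, and any relations between limits at $0$ and $\infty$, are linear equations on this space with coefficients regular in the parameters. Hence dimensions of solution spaces can only increase under specialization, and these spaces form vector bundles wherever their dimension is minimal. We refer to this as \emph{semicontinuity}.

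Call $F\in A_\bk$ \emph{primitive} if $\lim_{\xi\to\infty}F_\xi^\bl=0$ for all $0<\bl<\bk$.

\begin{prop}\label{gordon}
(a) Formula~\eqref{hilbert} holds for all admissible $(q,d)$.

\noindent
(b) If $F\in S_\bk$ has total degree zero and $\lim_{\xi\to\infty}F^\bl_\xi$ exists for all intervals $\bl$, then $F\in A$. In particular, $\A(\bs)\subset A$.

\noindent
(c) If $\bk\ne0$ and $A_\bk$ has a nonzero primitive element, then $\bk$ is an interval.
\end{prop}

\begin{proof}
We follow~\cite[Lemma 2.4]{FT}, taking care of multiple zeros. We may assume that
\begin{equation}\label{good}
p\ \text{is not a root of unity and}\ q^2\notin p^\ZZ.
\end{equation}
This is automatic if $q$ is a root of unity. Otherwise, we may use the relabeling of colors $i\mapsto-i$, which replaces $p$ by $p':=(d/q)^n$. If~\eqref{good} failed for both, then $p=q^{2x}$ and $p'=q^{2x'}$ in $\CC^*\otimes\QQ$, with $|x|,|x'|\leq1$. This contradicts $pp'=q^{-2n}$, as $n\geq3$.

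A \emph{partition} $L$ of $\bk$ is a multiset of segments $[a_g,b_g]\subset\ZZ$, each taken up to translation by $n\ZZ$, with $\sum_g[a_g;b_g]=\bk$. We list the segments by decreasing length, and we fix a total order on partitions refining the lexicographic order of the lengths. Let $\phi_L(F)$ be the value of the numerator $f$ at the \emph{strings}
$$z_{g,c}:=\kappa^cy_g\quad(a_g\leq c\leq b_g),\qquad z_{g,c}\ \text{of color}\ c.$$
Let $F\ne0$ satisfy the hypothesis of (b). Let $L$ be its \emph{leading} partition, that is, the largest one with $\phi_L(F)\ne0$. We exhibit two kinds of factors of $\phi_L(F)$.

$\circ$ Let $w$ be a variable of color $i$ outside the first string. At first, impose only the relations $z_{1,c\pm1}=\kappa^{\pm1}z_{1,c}$ with $c\equiv i$. Since $n\geq3$, these $z_{1,c}$ remain independent. By the wheel conditions, $f$ becomes divisible by
$$\prod_{a_1\leq c<b_1}^{c\equiv i}(w-q^{-2}z_{1,c})\prod_{a_1<c\leq b_1}^{c\equiv i}(w-q^2z_{1,c}),$$
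whose factors are pairwise coprime as $q^4\ne1$. This divisibility persists when the whole string is specialized, and the products for different $w$ are coprime. The quotient satisfies the wheel conditions in the remaining variables, so we can continue with the next string. All resulting factors have the form $y_h-q^{\pm2}p^my_g$ with $g<h$.

$\circ$ Let $g<h$, and suppose that $[a_h,b_h]+nm$ contains $b_g+1$ or $a_g-1$. It is too short to contain both. At $y_h=p^my_g$, the two strings can be regrouped into their union and their intersection, which gives a larger partition. So $y_h-p^my_g$ divides $\phi_L(F)$. By~\eqref{good}, these factors are coprime to each other and to the previous ones.

Thus a variable of color $i$ in the string $h$ contributes one factor for each variable of color $i\pm1$ in the string $g<h$. The number $N_{g,h}=N_{h,g}$ of factors in $y_g,y_h$ is therefore the number of factors in the denominator of $F$ that link these strings. Put $N_g:=N([a_g;b_g])$. Then $\phi_L(F)$ has total degree $\sum_gN_g+\sum_{g<h}N_{g,h}$. Its degree in $y_g$ is at most $N_g+\sum_{h\ne g}N_{g,h}$, since the limit for $[a_g;b_g]$ exists. Consequently,
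\begin{equation}\label{leading}
\phi_L(F)=\mathrm{const}\cdot\prod_gy_g^{N_g}\cdot(\text{the product of the above factors}).
\end{equation}

So the space in (b) has dimension at most the number of partitions of $\bk$. By semicontinuity and the generic case of~\eqref{hilbert}, its subspace $A_\bk$ has at least this dimension. This proves (a) and (b). If $F$ is primitive and $L$ has several segments, then the bounds on the degrees in $y_g$ are strict, contradicting~\eqref{leading}. So $L$ is a single segment, which proves (c).
\end{proof}

\subsection{Twisted traces}
$\ $

As in~\cite{N}, limits define a coproduct on $A$. For $F\in A_{\beta+\gamma}$, split the variables into groups $x',x''$ with color multiplicities $\beta,\gamma$, and put
$$\Delta_{\beta,\gamma}(F):=d^{\sum_i\beta_i\gamma_{i+1}}\lim_{\xi\to\infty}F(\xi x',x'').$$
The limit retains the monomials of the numerator having degree exactly $N(\gamma)$ in $x''$. By the description of $A$ in Section~\ref{gordon section}, it lies in $A_\beta\otimes A_\gamma$, and $\Delta:=\sum\Delta_{\beta,\gamma}$ is coassociative. The prefactor is inverse to the product of the values $\omega_{i,j}(\infty)$ between $x'$ and $x''$, and $\omega_{i,j}(0)/\omega_{j,i}(\infty)=q^{-a_{i,j}}$. Taking limits termwise in $F\star G$ therefore shows that $\Delta$ is multiplicative for the rule
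\begin{equation}\label{twist}
(F_1\otimes F_2)(G_1\otimes G_2)=q^{-(\deg F_2,\deg G_1)}F_1G_1\otimes F_2G_2.
\end{equation}
Here and below we often omit $\star$, and all bialgebras are understood in the sense of~\eqref{twist}. The graded dual $D:=\bigoplus A_\bk^*$ is again such a bialgebra. Define
$$\Tr(t)_\bk:=\{F\in A_\bk\mid F(xy)=t^{\deg x}F(yx)\ \text{for all homogeneous}\ x,y\in D\}.$$
It suffices to check this condition for $x$ in a generating set of $D$ and all $y$. Put
$$H_\bk(\lambda):=\Tr(\lambda q^{-\bk})_\bk,$$
and let $H_\bk(\lambda):=0$ for $\bk\notin Q_+$.

\begin{lem}\label{traces}
We have $\A(\bs)_\bk=H_\bk(\lambda)$, with $\lambda$ given by~\eqref{lambda}. In particular, $\B(\bs)=\bigoplus_k\Tr(\bs)_{k\delta}$.
\end{lem}

\begin{proof}
For $F\in A_\bk$, the limits of $F_\xi^\bl$ at $\infty$ and at $0$ are given by $\Delta_{\bl,\bk-\bl}(F)$ and $\Delta_{\bk-\bl,\bl}(F)$. Comparing the prefactors, the condition in the definition of $\A(\bs)$ becomes $F(xy)=t^\bl F(yx)$ for $x\in D_\bl$, where
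$$t_i=s_id^{k_{i+1}-k_{i-1}}=\lambda_iq^{-(\bk,\alpha_i)}.$$
By Proposition~\ref{gordon}, $\A(\bs)\subset A$, and $D$ is generated by its components of interval degrees.
\end{proof}

\begin{lem}\label{composition}
We have $H_\bl(\lambda q^{-2\bk})\star H_\bk(\lambda)\subset H_{\bl+\bk}(\lambda)$. Hence $\B(\lambda)$ is an algebra, and $\bigoplus_jH_{\bk+j\delta}(\lambda)$ is a right module over it.
\end{lem}

\begin{proof}
Take $F$ and $G$ in the two factors. In Sweedler's notation,
$$(FG)(xy)=\sum q^{-(\deg x_2,\deg y_1)}F(x_1y_1)G(x_2y_2).$$
Each term equals the corresponding term of $(FG)(yx)$ multiplied by
$$(\lambda q^{-2\bk-\bl})^{\deg x_1}(\lambda q^{-\bk})^{\deg x_2}\,q^{(\deg x_1,\bk)-(\deg x_2,\bl)}=(\lambda q^{-\bk-\bl})^{\deg x}.\qedhere$$
\end{proof}

\subsection{Factorization by slopes}
$\ $

Choose real numbers $\{\theta_i\}_{i\in[n]}$ linearly independent over $\QQ$, and define a linear function on $Q$ by $\theta(\alpha_i):=\theta_i-\theta_{i+1}$. Its kernel is $\ZZ\delta$. The \emph{slope} of $\beta\in Q_+\setminus\{0\}$ is $\theta(\beta)/|\beta|$; vectors of equal slope are proportional. Call $x\in D_\beta$ \emph{semistable} if $\Delta_{\gamma,\beta-\gamma}(x)=0$ whenever $\gamma$ has larger slope than $\beta$. Such elements form a subspace $D^\sst_\beta$.

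A \emph{type} of $\bk$ is a sequence $\bb=(\beta_1,\ldots,\beta_h)$ in $Q_+\setminus\{0\}$ with sum $\bk$ and strictly decreasing slopes. The injective map $\beta\mapsto(|\beta|,\theta(\beta))$ turns it into a concave polygon. The \emph{area} of $\bb$ is the area between this polygon and its chord. Let $\Delta_\bb$ be the corresponding component of the iterated coproduct, and let $D_\bb^\sst:=D^\sst_{\beta_1}\otimes\cdots\otimes D^\sst_{\beta_h}$.

\begin{lem}\label{factorization}
(a) Let $x$ be a product of semistable elements, in any order, and let $\bb$ be the type obtained by grouping their degrees by slope. Then $\Delta_{\bb'}(x)=0$ for each type $\bb'\ne\bb$ of at least the same area. The only term contributing to $\Delta_\bb(x)$ sends each factor entirely to the position of its slope.

\noindent
(b) Multiplication gives a bijection $\bigoplus_\bb D_\bb^\sst\to D_\bk$. The types of area less than $\varrho$ span the common kernel of the $\Delta_\bb$ of area at least $\varrho$.
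\end{lem}

\begin{proof}
(a) Suppose that a factor of degree $\beta$ and slope $\sigma'$ contributes the degree $\gamma$ to the left side of the coproduct. For every real $\sigma\ne\sigma'$, we have
$$\theta(\gamma)-\sigma|\gamma|\leq(\sigma'-\sigma)|\gamma|\leq\max(0,\sigma'-\sigma)\,|\beta|.$$
Equality forces $\gamma=\beta$ if $\sigma'>\sigma$, and $\gamma=0$ if $\sigma'<\sigma$. Summing over the factors, we see that $\Delta_{\bb'}(x)\ne0$ only if $\bb'$ lies weakly below $\bb$. The case of equality gives the second claim.

(b) Suppose that $x$ is killed by all $\Delta_{\bb'}$ of area greater than $\varrho$, and that $\bb$ has area $\varrho$. Then $\Delta_\bb(x)\in D_\bb^\sst$. Indeed, otherwise the iterated coproduct of $x$ is nonzero along a path obtained from $\bb$ by adding a vertex above it. By coassociativity, it is then nonzero along the concave hull of this path, which has larger area.

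Now subtract from $x$ the images under multiplication of all $\Delta_\bb(x)$ of area $\varrho$. By (a), the difference is killed by all types of area at least $\varrho$. Since $\Delta_{(\bk)}$ is the identity, descending induction proves surjectivity and the last claim. Injectivity follows from (a).
\end{proof}

By (a), the semistable elements of a fixed slope span, together with $1$, a subalgebra. We denote the one of slope zero by $D^\im$. By (b), the series~\eqref{hilbert} is the product of the Hilbert series of these subalgebras. Taking logarithms, we find
\begin{equation}\label{rays}
\dim D^\im_{k\delta}=\dim\R_k,\qquad\dim D^\sst_{m\beta}=1\ \ \text{for a real interval}\ \beta,
\end{equation}
and there are no semistable elements in any other degree. The same arguments apply to $A$ in place of $D$.

The components $\Delta_{a\delta,b\delta}$ preserve semistability, by coassociativity. They make $D^\im$ an ordinary bialgebra: all left tensor factors in the coproduct of its elements have $\theta\leq0$, so only imaginary components contribute to $\Delta_{a\delta,b\delta}(xy)$. Let $C$ be its graded dual. Restriction of functionals is an algebra homomorphism
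$$\mathrm{res}_\theta\colon\B(\bs)\longrightarrow C.$$

\begin{lem}\label{injective}
The map $\mathrm{res}_\theta$ is injective in each of the following cases:

\noindent
(a) $q$ is not a root of unity, and $\bs^{\,\beta}\notin q^{-2\NN}$ for all real intervals $\beta$ with $\theta(\beta)>0$;

\noindent
(b) $q^2$ has order $\ell$, and $\bs^{\,\ell\beta}\ne1$ for all real intervals $\beta$.
\end{lem}

\begin{proof}
Let $0\ne F\in\Tr(\bs)_{k\delta}$ vanish on $D^\im$. Among the ordered products with $F(x_1\cdots x_h)\ne0$, choose one whose type has minimal area. Then $h\geq2$, so $\deg x_1=m\beta$ for a real interval $\beta$ with $\theta(\beta)>0$.

Suppose that $x_1=xx'=x'x$, where $x\in D^\sst_{j\beta}$, $x'\in D^\sst_{(m-j)\beta}$ and $1\leq j\leq m$. By Lemma~\ref{factorization} and~\eqref{twist}, modulo types of smaller area,
$$x'x_2\cdots x_hx\equiv q^{-(j\beta,\,k\delta-m\beta)}x_1\cdots x_h=q^{2jm}x_1\cdots x_h.$$
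The trace property then gives $\bs^{\,j\beta}q^{2jm}=1$. This is a contradiction, provided that we can take $j=1$ in case (a), and $j\in\{1,\ell\}$ in case (b).

If $y$ spans $D_\beta^\sst$, then $\Delta_{j\beta,(m-j)\beta}(y^m)=\binom mj_{q^{-2}}y^j\otimes y^{m-j}$. In case (a), it follows that $y^m\ne0$, so $y^m$ spans $D^\sst_{m\beta}$ and $j=1$ works.

In case (b), note that the $D^\sst_{m\beta}$ form line bundles near $(q,d)$, by~\eqref{rays}. So the identities $xx'=x'x$ and $\Delta_{j\beta,(m-j)\beta}(xx')=\binom mj_{q^{-2}}x\otimes x'$ persist under specialization from case (a). Take $j=1$ if $\ell\nmid m$, and $j=\ell$ if $\ell\mid m$. The Gaussian binomial coefficient is then nonzero, so $xx'$ spans $D^\sst_{m\beta}$.
\end{proof}

\section{Subalgebras $\B(\bs)$}

In Sections 4 and 5, $q$ is not a root of unity. Theorem~\ref{main1}(c) is immediate, since the trace condition with $y=1$ gives $(1-\zeta^k)\B(\bs)_{k\delta}=0$.

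\subsection{The case $\zeta=1$}
$\ $

\begin{lem}\label{adapted}
If $\zeta$ has finite order, then $\mathrm{res}_\theta$ is injective for some $\theta$.
\end{lem}

\begin{proof}
Write $s_a=u_a/u_{a+1}$. For $a,b\in[n]$, set $a\prec b$ if $u_a/u_b\in q^{-2\NN}\zeta^\ZZ$. This is a strict partial order, because $\zeta$ is a root of unity and $q$ is not. Choose $\theta$ with $\theta_a<\theta_b$ whenever $a\prec b$. If $\beta=[a;b-1]$ and $\bs^{\,\beta}\in q^{-2\NN}$, then $\theta(\beta)=\theta_a-\theta_b<0$. So Lemma~\ref{injective}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(a)]
By Lemma~\ref{adapted} and~\eqref{rays}, $\dim\B(\bs)_{k\delta}\leq\dim\R_k$. In view of Proposition~\ref{FTfacts} and Lemma~\ref{composition}, it remains to show that the monomials in the $G_{k,j}$ are linearly independent. The argument of~\cite[Lemma 2.6]{FT} proves this for all $d,\bs$, as we now recall.

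For a Young diagram $\eta$, specialize the variables of color $i$ to $q^{-2c}y_{i,g}$ with $1\leq c\leq\eta_g$. Consider a monomial $G_{k_1,j_1}\star\cdots\star G_{k_h,j_h}$ with $k_1\geq\cdots\geq k_h$. In a nonzero term, $q^{-2(c+1)}y_{i,g}$ must go to a strictly later factor than $q^{-2c}y_{i,g}$. So the monomial vanishes unless $(k_1,\ldots,k_h)$ is dominated by the transpose $\eta'$. If it equals $\eta'$, then exactly one term survives. Up to a nonzero factor independent of $j_1,\ldots,j_h$, that term is $\prod_c\varepsilon_{k_c,j_c}$, where $\varepsilon_{k,j}$ is the $j$th elementary symmetric function of
$$(s_0\cdots s_i)^{-1}\prod_{g\leq k}\frac{y_{i+1,g}}{y_{i,g}},\qquad i\in[n].$$
We have $\varepsilon_{k,0}=1$, and the $\varepsilon_{k,j}$ with $1\leq j<n$ are algebraically independent. The claim follows by triangularity.
\end{proof}

\begin{cor}\label{bicommutative}
For every $\theta$, we have $C=\Sym(\mathfrak p)$ and $D^\im=\Sym(\mathfrak p^*)$, where $\mathfrak p=\bigoplus_{k\geq1}\mathfrak p_k$ is the space of primitive elements of $C$. Moreover, $\dim\mathfrak p_k=n$.
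\end{cor}

\begin{proof}
Take a generic $\bs$ with $\zeta=1$. Then $\mathrm{res}_\theta$ is injective, hence bijective by dimension. So $C$ is commutative. Also, every functional on $D^\im$ is an ordinary trace, so $D^\im$ is commutative. Now apply the Milnor--Moore theorem~\cite{MM} and~\eqref{rays}.
\end{proof}

\subsection{Splitting off the Heisenberg part}
$\ $

Let $T_i\in D_{\alpha_i}$ be dual to $e_i\in A_{\alpha_i}$. Let $U\subset A$ and $U'\subset D$ be the subbialgebras generated by the $e_i$ and by the $T_i$. Both families satisfy the quantum Serre relations. Indeed, the Serre elements are primitive, hence semistable, and there are no semistable elements in their degrees.

Let $\mathfrak n$ be the positive nilpotent part of $\widehat{\ssl}_n$. By the Serre relations, $\dim U_\bk$ and $\dim U'_\bk$ are at most $\dim U(\mathfrak n)_\bk$ for generic $q,d$. The same bound holds for our $q,d$, since $A_\bk$ and $D_\bk$ form vector bundles and ranks cannot increase under specialization. On words in the generators, the pairing of $U$ with $U'$ is the Drinfeld pairing. When $q$ is not a root of unity, its rank in degree $\bk$ equals $\dim U(\mathfrak n)_\bk$, by Tanisaki's theorem~\cite{T}. Hence $U$ and $U'$ are in perfect duality, and both have the Hilbert series of $U(\mathfrak n)$.

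\begin{lem}\label{splitting}
There is a central subbialgebra $K\subset D$, polynomial on one generator in each degree $k\delta$, $k\geq1$, such that $D=K\otimes U'$ and $A=K^*\otimes U$ as bialgebras.
\end{lem}

For generic $q,d$, this decomposition appears in~\cite{N}.

\begin{proof}
Restriction to $U$ defines a bialgebra projection $\pi\colon D\to U^*\simeq U'$. Consider the subalgebra $K:=\{x\mid(1\otimes\pi)\Delta(x)=x\otimes1\}$. By the fundamental theorem on Hopf modules in braided categories~\cite[Chapter 3]{HS}, multiplication $K\otimes U'\to D$ is bijective. The root $k\delta$ of $\widehat{\ssl}_n$ has multiplicity $n-1$. So, by~\eqref{hilbert}, $K$ has the Hilbert series $\prod_k(1-z^{k\delta})^{-1}$.

For $x\in K$, formula~\eqref{twist} shows that $[T_i,x]\in K$. This commutator has no components of imaginary degree, so it vanishes. Next, coassociativity gives $\Delta(K)\subset D\otimes K$, so the coproduct of any $x\in K$ has only imaginary components. Conversely, this property passes to the tensor factors of $\Delta(x)$ and forces those of positive degree to vanish on $U$. It therefore characterizes $K$.

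Thus $K$ is a subbialgebra of $D$ contained in $D^\im$. It is commutative by Corollary~\ref{bicommutative}, hence central in $D$, and it is a polynomial algebra by~\cite{MM}. The decomposition of $A$ follows by duality.
\end{proof}

Let $Z\subset K^*$ be the annihilator of the ideal generated by all $K_{k\delta}$ with $\zeta^k\ne1$. If $t^\delta=\zeta$, then the trace conditions for the central elements $x\in K$ say exactly that $F\in Z\otimes U$. Hence
\begin{equation}\label{kunneth}
\bigoplus_\bk\Tr(t)_\bk=Z\otimes\{F\in U\mid F(xy)=t^{\deg x}F(yx)\ \text{for}\ x,y\in U'\}.
\end{equation}

\subsection{The case of $\zeta$ of finite order}
$\ $

We use the following standard facts, for transcendental $q$; see~\cite[Section 12.2]{CP} and~\cite{B}. The simple finite-dimensional $U_q(L\ssl_n)$-modules of type 1 are classified by $(n-1)$-tuples of Drinfeld polynomials, and loop rotation rescales their argument. On the highest vector, the Drinfeld generator $h_{i,m}$ with $m>0$ acts by a fixed nonzero multiple of the $m$th power sum of the inverse roots of the $i$th polynomial. Finally, $h_{i,m}$ lies in the image of $U'_{m\delta}$ under the map sending the $T_j$ to the positive Chevalley generators.

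\begin{proof}[Proof of Theorem~\ref{main1}(b)]
Choose $\theta$ as in Lemma~\ref{adapted}. Since $D^\im$ is commutative, every element of $\B(\bs)$ kills $\mathfrak p_k^*D^\im$ for $r\nmid k$. So $\mathrm{res}_\theta$ embeds $\B(\bs)$ into $\Sym(\bigoplus_k\mathfrak p_{rk})$. It remains to prove that
$$\dim\Tr(\bs)_{rk\delta}\geq\dim\R_k.$$
By semicontinuity, we may assume that $q$ is transcendental and that $\bs$ is generic subject to $\bs^{\,\delta}=\zeta$.

Let $V$ be a simple module whose Drinfeld polynomials lie in $\CC[z^r]$, and let $\Lambda$ be its highest $\ssl_n$-weight. Loop rotation by $\zeta$ preserves the isomorphism class of $V$. So there is a weight-preserving $g\in GL(V)$ which fixes the highest vector, commutes with $T_1,\ldots,T_{n-1}$, and satisfies $gT_0=\zeta T_0g$. Let $\Gamma$ act on the weight space $\Lambda-\gamma$ by $\bs^{\,-\gamma}g$, where $\gamma\in\sum_{i\ne0}\ZZ_{\geq0}\alpha_i$. Then $\Gamma T_i=s_iT_i\Gamma$ for all $i\in[n]$. Hence $x\mapsto\mathrm{tr}_V(x\Gamma)$ is an $\bs$-twisted trace on $U'$.

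This trace is a polynomial in $s_1^{-1},\ldots,s_{n-1}^{-1}$, whose constant term is the top matrix coefficient of $V$. On monomials in the $h_{i,rm}$, this coefficient gives monomials in power sums, which are linearly independent as functions of $V$. So, for generic $\bs$, the twisted traces on $U'$ have Hilbert series at least $\prod_m(1-z^{rm\delta})^{1-n}$, coefficientwise. The series of $Z$ is $\prod_m(1-z^{rm\delta})^{-1}$, and~\eqref{kunneth} gives the required bound.
\end{proof}

\section{Reflections}

Fix a color $i$, and write $e:=e_i$. For a pair $(\lambda,\bk)$ with $\lambda^\delta=\zeta$, put
$$c:=(\bk,\alpha_i),\qquad\nu:=\lambda_iq^{-2c}=v_i/v_{i+1}.$$
Call the pair \emph{exceptional} if $\lambda_i\in q^{-2\NN}$ and $\nu\in q^{2\NN}$. This requires $c<0$. We will enlarge both $H_\bk(\lambda)$ and $X_\bk(\lambda)$ to objects that are invariant under reflections. For non-exceptional pairs, the enlargement will change nothing.

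\subsection{Localization}
$\ $

Define operators on $A$ by $(\mathsf l_jF)(y):=F(T_jy)$ and $(\mathsf r_jF)(y):=F(yT_j)$. They kill $K^*$ and send $e_{j'}$ to $\delta_{j,j'}$. By~\eqref{twist},
\begin{align*}
\mathsf l_j(FG)&=\mathsf l_j(F)G+q^{-(\deg F,\alpha_j)}F\,\mathsf l_j(G),\\
\mathsf r_j(FG)&=q^{-(\deg G,\alpha_j)}\mathsf r_j(F)G+F\,\mathsf r_j(G).
\end{align*}
If $m$ is maximal with $\mathsf l_i^mF\ne0$, then $\mathsf l_i^{m+1}(eF)=(1+q^{-2}+\cdots+q^{-2m})\mathsf l_i^mF\ne0$. Together with the same computation for $\mathsf r_i$, this shows that $e$ is not a zero divisor.

By the Serre relations, $e$ commutes with $e_j$ for $j\ne i\pm1$. For $j=i\pm1$, they give
\begin{equation}\label{serre}
e^be_j=[b]_q\,ee_je^{b-1}-[b-1]_q\,e_je^b,\qquad[b]_q:=\frac{q^b-q^{-b}}{q-q^{-1}},
\end{equation}
as well as the mirror identity. So the powers of $e$ form an Ore set in $A=K^*\otimes U$. The skew derivations $\mathsf l_j,\mathsf r_j$ extend to $A[e^{-1}]$, where~\eqref{serre} holds for all $b\in\ZZ$.

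Set $E_j^\lambda(F):=q^{(\deg F,\alpha_j)}\mathsf l_j(F)-\lambda_j\mathsf r_j(F)$. Then, for homogeneous $F,G$ and $m\in\ZZ$,
\begin{align}
E_j^\lambda(FG)&=q^{(\deg G,\alpha_j)}E_j^{\lambda q^{-2\deg G}}(F)\,G+F\,E_j^\lambda(G),\label{leibniz}\\
E_j^\lambda(e^m)&=\delta_{i,j}\,\frac{1-q^{-2m}}{1-q^{-2}}\,(q^{2m}-\lambda_i)\,e^{m-1}.\label{power}
\end{align}

Let $\widetilde H_\bk(\lambda)$ be the common kernel of all $E_j^\lambda$ in $(Z\otimes U[e^{-1}])_\bk$. By~\eqref{kunneth}, $H_\bk(\lambda)=\widetilde H_\bk(\lambda)\cap A$. Define $\widetilde X_\bk(\lambda)$ in the same way as $X_\bk(\lambda)$, except that the $P_a$ with $a\equiv i$ may be rational functions of degree $k_a$.

\begin{lem}\label{regular}
If $(\lambda,\bk)$ is not exceptional, then $\widetilde H_\bk(\lambda)=H_\bk(\lambda)$ and $\widetilde X_\bk(\lambda)=X_\bk(\lambda)$.
\end{lem}

\begin{proof}
Let $F\in\widetilde H_\bk(\lambda)\setminus A$. Write $F=e^{-m}G$ with $m>0$ and $G\in A\setminus eA$. Expand $E_i^\lambda(F)=0$ by~\eqref{leibniz} and~\eqref{power}. The coefficient of $e^{-m-1}G$ must vanish, which means $\nu=q^{2m}$. Writing instead $F=G'e^{-m'}$ with $G'\in A\setminus Ae$, we get $\lambda_i=q^{-2m'}$. So the pair is exceptional.

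Now let $(P_a)\in\widetilde X_\bk(\lambda)$, and suppose that $P_i$ has a pole at $z=1/w$. This point is a pole of $P_i/P_{i-1}$ and a zero of $P_{i+1}/P_i$. Hence
$$w=u_iq^{2j_1}=v_iq^{-2j_2}=v_{i+1}q^{2j_3}=u_{i+1}q^{-2j_4}$$
with $j_1,j_3\geq0$ and $j_2,j_4>0$. Then $\lambda_i=q^{-2(j_1+j_4)}$ and $\nu=q^{2(j_2+j_3)}$, so the pair is again exceptional.
\end{proof}

\subsection{Reduction of the degree}
$\ $

Assume that $c>0$. Define a new pair $(\lambda',\bk')$ by one of two moves:

\medskip
(I) if $\lambda_i=q^{2b}$ for an integer $0<b<c$, then $\lambda':=\lambda$ and $\bk':=\bk-(c-b)\alpha_i$;

(II) otherwise, $\lambda'_j:=\lambda_j\lambda_i^{-a_{i,j}}$ and $\bk':=\bk-c\alpha_i$.

\medskip\noindent
Move (I) replaces $(\lambda_i,\nu)$ by $(\lambda_i,\nu^{-1})$, and move (II) replaces it by $(\lambda_i^{-1},\nu^{-1})$. In both cases, the old and the new pair are non-exceptional, $\zeta$ is unchanged, and $|\bk'|<|\bk|$. The move depends on $\bk$ only modulo $\delta$.

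\begin{prop}\label{reflection}
We have $X_\bk(\lambda)\simeq X_{\bk'}(\lambda')$. There are also isomorphisms
$$\B(\lambda)\simeq\B(\lambda'),\qquad H_{\bk+j\delta}(\lambda)\simeq H_{\bk'+j\delta}(\lambda')\quad(j\in\ZZ),$$
compatible with the algebra and right module structures.
\end{prop}

\begin{proof}
By Lemma~\ref{regular}, we may work with $\widetilde X$ and $\widetilde H$.

For $a\equiv i$, move (I) exchanges $v_a$ with $v_{a+1}$. Move (II) also exchanges $u_a$ with $u_{a+1}$. After eliminating these $P_a$, the equations of $\widetilde X$ involve the four numbers only through $R=P_{a+1}/P_{a-1}$. This function is determined by $R(0)=1$ and
$$\frac{R(q^2z)}{R(z)}=\frac{(1-u_az)(1-u_{a+1}z)}{(1-v_az)(1-v_{a+1}z)},$$
so it is preserved by both moves. This proves the first claim.

For move (I), formulas~\eqref{leibniz} and~\eqref{power} give $E_j^\lambda(e^{b-c}F)=e^{b-c}E_j^\lambda(F)$ whenever $\deg F\in\bk+\ZZ\delta$. So left multiplication by $e^{b-c}$ is the required isomorphism.

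For move (II), note that by~\eqref{serre}, $e^bFe^{-b}$ is a Laurent polynomial in $q^b$ for each $F\in A[e^{-1}]$. Let $\sigma_\xi(F)$ be the result of replacing $q^b$ by $\xi\in\CC^*$. Since $q^\ZZ$ is Zariski dense in $\CC^*$, the maps $\sigma_\xi$ are multiplicative and satisfy $\sigma_\xi\sigma_{\xi'}=\sigma_{\xi\xi'}$. They are thus automorphisms, and they preserve $Z\otimes U[e^{-1}]$. We claim that if $\xi^2=\lambda_i$, then
\begin{equation}\label{intertwine}
E_j^{\lambda'}\left(e^{-c}\sigma_\xi(F)\right)=\xi^{-a_{i,j}}\,e^{-c}\sigma_\xi\left(E_j^\lambda(F)\right)
\end{equation}
for every homogeneous $F$ with $(\deg F,\alpha_i)=c$. Here $c\in\ZZ$ and $\lambda$ are arbitrary, and $\lambda'$ is given by the formula in (II).

Both sides are Laurent polynomials in $\xi$ and the other entries of $\lambda$, so we may take $\xi=q^b$ with $b\in\ZZ$. Then $e^{-c}\sigma_\xi(F)=e^{b-c}Fe^{-b}$ and $\lambda'=\lambda q^{-2b\alpha_i}$. Apply~\eqref{leibniz} twice. The terms in which the operator acts on $e^{-b}$ or on $e^{b-c}$ vanish by~\eqref{power}. The remaining term is the right side of~\eqref{intertwine}.

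So $F\mapsto e^{-c}\sigma_\xi(F)$ identifies the spaces $\widetilde H$. The case $c=0$ of~\eqref{intertwine} shows that $\sigma_\xi$ maps $\B(\lambda)$ onto $\B(\lambda')$. The two maps are compatible because $\sigma_\xi$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{traces}, it suffices to prove the claims for $H_\bk(\lambda)$ with arbitrary $\lambda$.

(a) If $\bk\notin Q_+$, then $H_\bk(\lambda)=0$ and $X_\bk(\lambda)=\emptyset$. If $\bk=k\delta$, then $X_\bk(\lambda)$ consists of the polynomials of degree $k$ with $P(0)=1$ and $P(\zeta z)=P(z)$. It is a point for $k=0$. For $k>0$, it is nonempty exactly when $\zeta$ has finite order $r$ dividing $k$, and then its dimension is $k/r$. So in these degrees the claim follows from Theorem~\ref{main1}.

For any other $\bk$, the numbers $(\bk,\alpha_i)$ sum to zero and are not all zero. Choose $i$ with $(\bk,\alpha_i)>0$, apply Proposition~\ref{reflection}, and use induction on $|\bk|$.

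(b) If the module is nonzero, apply the same moves starting from a degree in which it is nonzero. The degree stays in $Q_+$, so the process ends at a multiple of $\delta$. There the module is the algebra $\B$ itself, and Proposition~\ref{reflection} transports this structure back.
\end{proof}

Reversing the moves gives an explicit formula for the generator of the module, starting from $1\in A$.

\section{Roots of unity}

Let $q^2$ have order $\ell\geq3$, and let $\zeta=1$. We assume that $d$ is not a root of unity. This is harmless in Theorem~\ref{main3}(a), because the identity we prove is regular in $d$. Under this assumption~\eqref{good} holds, and the rational functions in $A$ can themselves be evaluated on strings. Since $\omega_{i,i+1}(\kappa^{-1})=0$, in every nonzero term of $F\star G$ the factor $F$ receives a final segment of each string.

\subsection{A relation between the generators}
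$\ $

\begin{proof}[Proof of Theorem~\ref{main3}(a)]
Consider the following nonzero multiple of $G_{k,0}$:
$$\Phi_k:=d^{-nk(k-1)/2}\,\frac{\prod_i\prod_{j\ne j'}(q^{-1}x_{i,j}-qx_{i,j'})\cdot\prod_{i,j}x_{i,j}}{\prod_i\prod_{j,j'}(x_{i+1,j'}-x_{i,j})},\qquad\Phi_0:=1.$$
The limits computed in~\cite[Theorem 2.11(a,b)]{FT} say that $\Delta(\Phi_k)=\sum_{a+b=k}\Phi_a\otimes\Phi_b$. So the coefficients $Y_k$ of $\log\sum_k\Phi_kz^k$ are primitive. It suffices to show that $Y_\ell=0$. By the proof of Proposition~\ref{gordon}(c) and the cyclic symmetry of the colors, we only need to check that $Y_\ell$ vanishes on the string $(\kappa^c)_{0\leq c<n\ell}$.

Cut the string $(\kappa^c)_{0\leq c<nk}$ into $k$ consecutive blocks of length $n$. The factors $\omega$ from the block $j$ to the block $j'<j$ multiply to $\Omega(p^{j-j'})\ne0$, where
$$\Omega(x):=\prod_{i,i'\in[n]}\omega_{i,i'}(\kappa^{i-i'}x).$$
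For $F\in A_{k\delta}$, let $\chi(F)$ be the value of $F$ on the string, divided by $\prod_{j>j'}\Omega(p^{j-j'})$. Only one term of a product survives on the string, so $\chi$ is multiplicative.

In $\chi(\Phi_k)$, each block contributes $\chi(\Phi_1)$. After cancellation, each pair of blocks contributes
$$\frac{(x-1)(x-q^2)}{(x-p^{-1})(x-q^2p)},\qquad x=p^{j-j'}.$$
The product telescopes:
$$\chi(\Phi_k)=\gamma^k\prod_{j=1}^k\frac{1-q^{-2}p^{j-1}}{1-p^j},\qquad\gamma:=\chi(\Phi_1)\,\frac{1-p}{1-q^{-2}}.$$
The $q$-binomial theorem now gives $\chi(Y_k)=\dfrac{\gamma^k(1-q^{-2k})}{k(1-p^k)}$, which vanishes for $k=\ell$.
\end{proof}

\subsection{The criterion for polynomiality}
$\ $

\begin{proof}[Proof of Theorem~\ref{main3}(b)]
The space $\B(\bs)$ is a subalgebra by Lemma~\ref{composition}. By Theorem~\ref{main1}(a) and semicontinuity, $\dim\B(\bs)_{k\delta}\geq\dim\R_k$. Moreover, components for which equality holds commute with each other, by continuity.

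Suppose that $(s_a\cdots s_b)^\ell\ne1$ for all $1\leq a\leq b<n$. Then $\mathrm{res}_\theta$ is injective by Lemma~\ref{injective}(b), hence bijective. So $C\simeq\B(\bs)$ is a commutative connected graded bialgebra with the Hilbert series of $\R$. By~\cite{MM}, it is isomorphic to $\R$.

Conversely, suppose that the condition fails but $\B(\bs)\simeq\R$. After rotating the colors, we have
\begin{equation}\label{resonance}
\bs^{\,\beta}=q^{-2m},\quad\bs^{\,\beta'}=q^{2m},\qquad\text{where}\quad\beta=[1;j],\quad\beta'=[j+1;n],
\end{equation}
for some $1\leq j<n$ and $0\leq m<\ell$. We derive a contradiction in four steps.

\emph{Step 1: moving $\bs$.} In the degrees up to $2\ell\delta$, the spaces $\B(\cdot)$ have minimal dimension near $\bs$, so they form vector bundles and commute. The absence of homogeneous zero divisors in these degrees is then an open condition. We can therefore move $\bs$ along the irreducible variety~\eqref{resonance}, keeping these properties, so that $\bs^{\,\gamma}\notin q^\ZZ d^\ZZ$ for every proper subinterval $\gamma$ of $\beta$ or of $\beta'$.

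\emph{Step 2: elements of degree $M\beta$.} Let $\lambda$ satisfy $\lambda_i/s_i\in q^\ZZ$ for all $i$. By Example~\ref{example}(a) and semicontinuity, $H_{M\beta}(\lambda)\ne0$ whenever $\lambda^\beta=q^{2M}$. Let $L$ be the leading partition of a nonzero $F\in H_{M\beta}(\lambda)$. By~\eqref{leading}, the value of $F$ on the strings of $L$ has nonzero limits as $y_g\to0,\infty$, and their ratio lies in $q^\ZZ d^\ZZ$. By Step 1, $L$ consists of $M$ copies of $[1,j]$. So the value of $F$ on these strings is a nonzero multiple of $\prod_{g<h}\rho(y_g/y_h)$, where
$$\rho(x):=\left(\frac{(x-q^2)(x-q^{-2})}{(x-\kappa)(x-\kappa^{-1})}\right)^{j-1}.$$

In a product of such elements no string can be split, since each factor has equally many variables of colors $1$ and $j$. The factors $\omega$ between two strings multiply to $d^{1-j}\rho(x)\,\omega_{1,1}(x)$, with $x=y_g/y_h$. Recall that the sum of $\prod\omega_{1,1}(y_g/y_h)$ over all shuffles of $M'$ and $M$ variables is $\binom{M+M'}{M}_{q^{-2}}$. Hence the product of two such elements, of degrees $M'\beta$ and $M\beta$, takes on $M+M'$ strings the value
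\begin{equation}\label{binomial}
(\text{nonzero constant})\cdot\binom{M+M'}{M}_{q^{-2}}\prod_{g<h}\rho(y_g/y_h).
\end{equation}
The same statements hold for $\beta'$, whose string variables we denote by $w_g$.

\emph{Step 3: the case $m>0$.} Choose nonzero elements
\begin{align*}
F&\in H_{m\beta}(\bs q^{-2m\beta'}),&G&\in H_{m\beta'}(\bs),\\
G'&\in H_{(\ell-m)\beta'}(\bs q^{-2(\ell-m)\beta}),&F'&\in H_{(\ell-m)\beta}(\bs).
\end{align*}
By Lemma~\ref{composition}, $FG$ and $G'F'$ lie in $\B(\bs)$. They are nonzero, since their factors involve disjoint sets of colors. On the other hand, $F'F\in H_{\ell\beta}(\bs q^{-2m\beta'})$ vanishes on $\ell$ copies of $[1,j]$, by~\eqref{binomial}. So $F'F=0$ by Step 2. Thus $(G'F')(FG)=0$, contradicting Step 1.

\emph{Step 4: the case $m=0$.} Choose nonzero $F\in H_{\ell\beta}(\bs)$ and $G\in H_{\ell\beta'}(\bs)$. Since $q^{2\ell}=1$, both $FG$ and $GF$ lie in $\B(\bs)$. Evaluate $FGGF$ and $GFFG$ on $2\ell$ strings of each kind. The factor linking two strings $y$ and $w$ has poles only at $y/w\in\{\kappa,\kappa^{n-1}\}$. Its zeros are $y/w\in\{1,q^2p\}$ if $y$ goes to an earlier factor than $w$, and $y/w\in\{q^{-2},p\}$ otherwise. Specialize further:
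$$y_g=w_g\quad(1\leq g\leq\ell),\qquad y_{\ell+1}=q^2p\,w_1.$$
No poles arise, because $\kappa$ is not a root of unity.

The product $FGGF$ vanishes, since $y_1,\ldots,y_{\ell+1}$ cannot all go to its last factor. In $G(FF)G$, the strings $w_1,\ldots,w_\ell$ must go to the first factor, so a single term survives. It is nonzero by~\eqref{binomial}, as $\binom{2\ell}{\ell}_{q^{-2}}=2$. Hence $FG$ and $GF$ do not commute, again contradicting Step 1.
\end{proof}

\end{document}
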